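\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the Chen--Ma convergence criterion\\
for a Yamabe-type flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
On a closed manifold of dimension $n\ge4$, Chen and Ma proved that all
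trajectories of the Yamabe-type flow with a coercive potential $\Psi$
converge exactly when $\Psi\le R_g$, and that a trajectory can be made
to concentrate at any point where $\Psi>R_g$. We give a shorter proof.
Convergence is reduced to one non-strict inequality: near each single
bubble there is a function whose energy is at most that of the sphere.
This condition is monotone in $\Psi$. It is used through a convexity
argument that needs no quantitative estimate of residuals or of bubble
interactions. The method also gives the three-dimensional theorem of
Chen and Ma.
\end{abstract}

\section{Introduction}

This note concerns the long-time behavior of the flow of Ma
\cite{Ma23}, a version of the Yamabe flow in which a smooth potential
takes the place of the scalar curvature. Chen and Ma \cite{CM26} found
the exact condition under which all its trajectories converge. We prove
their theorem by a simpler argument.

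Throughout, $(M^n,g)$ is closed and connected, $n\ge3$, $R_g$ is its
scalar curvature, and $\Psi\in C^\infty(M)$. Set
$$
a=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad
c_n=\frac{4(n-1)}{n-2},\qquad L=-c_n\Delta_g+\Psi,
$$
and
$$
\ip vw=\int_M(c_n\nabla v\cdot\nabla w+\Psi vw),\qquad
E_\Psi(v)=\frac{\ip vv}{\|v\|_{p+1}^2},\qquad
Y_\Psi(M)=\inf_{v\ne0}E_\Psi(v).
$$
We call $\int_Mu^{p+1}$ the mass of $u$. A \emph{trajectory} is a
solution of
\begin{equation}\label{flow}
u_t=-u^{1-p}Lu+r(t)u,\qquad r(t)=\ip uu,
\end{equation}
whose initial value $u_0$ is smooth, positive and of mass one. The
Yamabe constant of the round sphere is denoted by $Y$.

\begin{theorem}[Chen--Ma]\label{main}
Let $n\ge4$ and $Y_\Psi(M)>0$. All trajectories converge in every
$C^m(M)$ if and only if $\Psi\le R_g$.

Moreover, if $\Psi(y)>R_g(y)$ and $\eta>0$, then some trajectory with
$Y<E_\Psi(u_0)<Y+\eta$ satisfies
$$
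r(t)\to Y,\qquad u(t)^{p+1}dv_g\rightharpoonup\delta_y,\qquad
\|u(t)\|_\infty\to\infty .
$$
\end{theorem}

As in Brendle's work \cite{Bre05}, convergence comes from a gradient
inequality near sums of bubbles. Chen and Ma derive it from approximate
bubbles that have a strict energy gain, a squared residual of smaller
order than that gain, and two controlled parameter derivatives. They
also estimate the interactions between these bubbles. We use only a
continuous family of $H^1$ functions with $E_\Psi\le Y$. Minimizing the
action transversally to the bubble modes turns such a function into a
function $B\ge0$ with $LB\le(1+\frac1n)B^p$. The action is subadditive
on functions of this kind, by a pointwise inequality, and convexity
transfers the resulting bound to the solution.

Since $E_\Psi\le E_{R_g}$ when $\Psi\le R_g$, test functions are then
needed only for $\Psi=R_g$. Only their energy matters, so we can build
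them from $L^2$ estimates, at a fixed gluing radius, and without
conformal normal coordinates or the Weyl tensor.

When $n=3$, let $G_\Psi$ be the Green function of $L$, and let
$A_\Psi(y)$ be the limit of $G_\Psi(x,y)-(32\pi d_g(x,y))^{-1}$ as
$x\to y$. The second theorem of \cite{CM26} takes only a few more lines.

\begin{theorem}[Chen--Ma]\label{three}
Let $n=3$ and $Y_\Psi(M)>0$. If $\Psi\le R_g$, or if $A_\Psi>0$ on $M$,
then all trajectories converge in every $C^m(M)$.
\end{theorem}

For $\Psi=R_g$, convergence is due to Ye \cite{Ye94} and Brendle
\cite{Bre05,Bre07}, given the positive mass theorem. Kim and Musso
\cite{KM24} constructed concentrating solutions for $n\ge5$, and Jin,
Xiong and Zhou \cite{JXZ26} proved gradient inequalities near bubbles in
Euclidean domains. We use none of these results, and no statement of
\cite{CM26}. Apart from standard elliptic and parabolic theory and the
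global existence of the flow, we quote the theorems of Struwe, Lions and
\L ojasiewicz, classical facts about the round sphere, and the positive
mass theorem. For the last we rely on \cite{KWW26}, as Chen and Ma do in
high dimensions.

Several ideas are borrowed. The analytic reduction at a positive weak
limit and the passage from sequences to trajectories come from
\cite{Bre05}. Bounding the energy of a sum by a pointwise inequality
goes back to Bahri and Coron \cite{BC88}. Correcting a bubble by a
vector field and matching it to the Green function is the scheme of
\cite{Bre07}, which extends that of Schoen \cite{Sch84}. As in
\cite{CM26}, we read the gain from the second variation on the sphere
and Hardy's inequality. The $L^\infty$ bound adapts a method of Bonforte
and V\'azquez \cite{BV15}; see also \cite[Section 4.1]{BF21}. For
concentration we keep the barycenter and fixed point argument of Chen
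and Ma, but avoid the computation of curvature coefficients and the
continuation of modulation parameters in time.

We always assume $Y_\Psi(M)>0$. Then $\|v\|=\ip vv^{1/2}$ is an
equivalent norm on $H^1(M)$, and $\|\cdot\|$ also denotes its dual norm.
The Green function of $L$ is comparable to $d_g^{\,2-n}$. We write
$\B_\delta=\{|x|<\delta\}$ and $\chi_\delta(x)=\chi(x/\delta)$, where
$0\le\chi\le1$ is a smooth radial cutoff, equal to one on $\B_1$ and
supported in $\B_2$.

Section~\ref{sec-evol} collects facts about the flow and about bubbles.
Section~\ref{sec-crit} proves the convergence criterion, which is
verified in Sections~\ref{sec-test} and~\ref{sec-three}.
Section~\ref{sec-conc} treats concentration.

\section{Evolution and bubble decomposition}\label{sec-evol}

Trajectories exist for all $t\ge0$ and keep mass one
\cite[Theorem 1]{Ma23}. Put $D(t)=\int_Mu^{p-1}u_t^2$.

\begin{proposition}
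Along a trajectory,
\begin{equation}\label{basic}
r'=-2D,\qquad \|Lu-ru^p\|\le C\sqrt D,\qquad u_t\le C_0u,
\end{equation}
where only $C_0$ depends on $u_0$. In particular, $r$ decreases to a
limit $r_\infty\ge Y_\Psi(M)>0$.
\end{proposition}

\begin{proof}
The first two statements follow from $Lu-ru^p=-u^{p-1}u_t$,
$\int u^pu_t=0$, and the H\"older and Sobolev inequalities. The function
$R=u^{-p}Lu=r-u_t/u$ satisfies
$R_t=c_n\Delta_{g(t)}R+(p-1)R(R-r)$, where $g(t)=u^{4/(n-2)}g$. The last
term is positive where $R<0$, so the maximum principle bounds $R$ from
below.
\end{proof}

\begin{lemma}\label{smoothing}
A trajectory that converges in $L^{p+1}$ converges in every $C^m$ to a
positive solution of $Lu_\infty=r_\infty u_\infty^p$.
\end{lemma}

\begin{proof}
The function $P=L^{-1}(u^p)>0$ satisfies $u=rP-P_t/p$. Since
$u_t\le C_0u$, for $t\ge1$ we have the pointwise bound
$$
u(t)\le C\int_{t-1}^tu(s)\,ds\le C\sup_{[t-1,t]}P .
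$$
Let $A$ be the maximum of $u$ on $M\times[0,t_1]$, and let $\theta>0$.
The orbit is precompact in $L^{p+1}$, so there is $\Lambda$ with
$\|u\mathbf 1_{\{u>\Lambda\}}\|_{p+1}^p\le\theta^{a+2}$ at all times.
Split the Green integral for $P$ into the set $\{u\le\Lambda\}$, a ball
of radius $\rho$ about the pole, and the rest. H\"older's inequality on
the last part gives
$$
P\le C(\Lambda^p+\rho^2A^p+\rho^{-a}\theta^{a+2})
\qquad\text{on }M\times[0,t_1].
$$
With $\rho=\theta A^{-1/a}$ we obtain $A\le C(1+\Lambda^p+\theta^2A)$.
For small $\theta$ this bounds $A$ independently of $t_1$.

Now $Lu\ge-C_0u^p$ gives $(-c_n\Delta_g+K)u\ge0$ for a constant $K>0$.
The Green function of this operator has a positive lower bound, so
$u\ge c\int u\ge c'\int u^{p+1}=c'$. Thus \eqref{flow} is uniformly
parabolic. On each unit time interval, the term $r(t)u$ is removed by
multiplying $u$ by a function of $t$ and changing the time variable. The
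Krylov--Safonov and Schauder estimates then bound $u(t)$ in every $C^m$,
and smooth convergence follows. The limit is stationary because $D$ is
integrable.
\end{proof}

We shall work with the action
$$
I(v)=\frac12\|v\|^2-\frac1{p+1}\int_M|v|^{p+1},\qquad
\max_{t>0}I(tv)=\frac1nE_\Psi(v)^{n/2}.
$$
It is of class $C^2$, and $I''$ is uniformly continuous on bounded sets.
Put $\beta=Y^{n/2}/n$. Give $\dot H^1=\dot H^1(\R^n)$ the inner product
$c_n\int\nabla\varphi\cdot\nabla\psi$. The standard bubble
$$
U(x)=(4n(n-1))^{a/2}(1+|x|^2)^{-a}
$$
satisfies $-c_n\Delta U=U^p$ and $\int U^{p+1}=Y^{n/2}$. Its modes are
$Z_0=U$, $Z_\alpha=\partial_\alpha U$ for $1\le\alpha\le n$, and
$Z_{n+1}=aU+x\cdot\nabla U$. The spectrum of the round sphere gives (see
\cite{BE91})
\begin{equation}\label{gap}
p\int U^{p-1}\varphi^2\le\frac n{n+4}\|\varphi\|^2
\qquad\text{if }\varphi\perp Z_0,\dots,Z_{n+1}.
\end{equation}

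Write $\varphi_\epsilon(x)=\epsilon^{-a}\varphi(x/\epsilon)$. Given
$\epsilon_j\to0$ and normal coordinates at points $y_j$, define
$T_j:\dot H^1\to H^1(M)$ by
$T_j\varphi=\chi_\delta\varphi_{\epsilon_j}$ in these coordinates, with
$\delta$ small and fixed. We call $(T_j)$ a \emph{rescaling}. These maps
are uniformly bounded, $\ip{T_j\varphi}{T_j\psi}\to\ip\varphi\psi$, and
$I'(T_jU)\to0$. Changing $\delta$ changes $T_j\varphi$ by $o(1)$.

The following is Struwe's theorem \cite{Str84}. For closed manifolds see
\cite[Chapter 3]{DHR04} and \cite{Maz17}.

\begin{proposition}\label{struwe}
Let $u_j\ge0$ be bounded in $H^1(M)$, with $I'(u_j)\to0$. Along a
subsequence,
$$
u_j=u_*+\sum_{i=1}^kT^i_jU+o(1),\qquad I(u_j)\to I(u_*)+k\beta .
$$
Here $k\ge0$, $u_*$ is zero or a smooth positive solution of
$Lu_*=u_*^p$, and the $(T^i_j)$ are rescalings with
\begin{equation}\label{separated}
\frac{\epsilon^i_j}{\epsilon^l_j}+\frac{\epsilon^l_j}{\epsilon^i_j}
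+\frac{d_g(y^i_j,y^l_j)^2}{\epsilon^i_j\epsilon^l_j}\to\infty
\qquad(i\ne l).
\end{equation}
\end{proposition}

Let $T^0_j$ be the identity of $H^1(M)$. For fixed $\varphi,\psi$ and
distinct $i,l\in\{0,\dots,k\}$, condition \eqref{separated} and
approximation by smooth functions of compact support give
\begin{equation}\label{orth}
\ip{T^i_j\varphi}{T^l_j\psi}\to0,\qquad
\int_M|T^i_j\varphi|^p\,|T^l_j\psi|\to0 .
\end{equation}

\section{Convergence from an energy bound}\label{sec-crit}

Let $\cW=\{U_\lambda(\cdot-\xi):\frac12\le\lambda\le2,\ |\xi|\le1\}$, a
compact set of bubbles. Consider the following condition.

\begin{itemize}
\item[(T)] Every rescaling has a subsequence along which there are
continuous maps $V_j:\cW\to H^1(M)$ with
$$
E_\Psi(V_j(W))\le Y\ \text{ for all }W\in\cW,\qquad
\sup_{W\in\cW}\|V_j(W)-T_jW\|\to0 .
$$
\end{itemize}

\begin{proposition}\label{criterion}
If \textup{(T)} holds, then every trajectory converges smoothly to a
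positive stationary solution.
\end{proposition}

\subsection{Subadditivity and convexity}

The first lemma takes the place of all interaction estimates.

\begin{lemma}\label{subadd}
If finitely many nonnegative functions $B_i\in H^1(M)$ satisfy
$LB_i\le(1+\frac1n)B_i^p$, then
$$
I\Big(\sum_iB_i\Big)\le\sum_iI(B_i)
-\frac1{2n}\sum_{i\ne l}\int_MB_i^pB_l .
$$
\end{lemma}

\begin{proof}
Let $B=\sum B_i$. By convexity, $B^p\ge B_i^p+pB_i^{p-1}(B-B_i)$.
Multiplying by $B_i$ and summing gives
$B^{p+1}\ge\sum B_i^{p+1}+p\sum_{i\ne l}B_i^pB_l$. Hence
$$
I(B)-\sum_iI(B_i)\le\sum_{i\ne l}\int_M
\Big(\frac12LB_i-\frac p{p+1}B_i^p\Big)B_l ,
$$
and $\frac p{p+1}=\frac12+\frac1n$.
\end{proof}

Let $u_*$ be zero or a positive solution, and let $(T^i_j)$,
$1\le i\le k$, be rescalings that satisfy \eqref{separated}. Suppressing
$j$, write $U^0=u_*$ and $U^i=T^i_jU$. Let $\psi_1,\dots,\psi_N$ be an
orthonormal basis for the span of the eigenfunctions
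$L\psi=\mu u_*^{p-1}\psi$ with $\mu\le p$. If $u_*=0$, then $N=0$.

\begin{lemma}\label{coercive}
There are $c,C>0$ such that, for large $j$ and all $w\in H^1(M)$,
$$
I''\Big(\sum_{i=0}^kU^i\Big)(w,w)\ge c\|w\|^2
-C\sum_\alpha\ip w{\psi_\alpha}^2
-C\sum_{i\ge1}\sum_\alpha\ip w{T^i_jZ_\alpha}^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{gap} and the spectral theorem, we can choose $c<\frac12$ and
$C$ so that
$$
p\int U^{p-1}\varphi^2\le(1-2c)\|\varphi\|^2
+C\sum_\alpha\ip\varphi{Z_\alpha}^2
$$
on $\dot H^1$, and so that the same holds on $H^1(M)$ with $u_*$ and
$\psi_\alpha$ in place of $U$ and $Z_\alpha$.

Suppose that the lemma fails along a sequence with $\|w_j\|=1$. Pass to
a subsequence. Let $w^0$ be the weak limit of $w_j$, and let
$w^i\in\dot H^1$ be the local weak limit of its blow-ups at the $i$th
center and scale. Then $\ip{w_j}{T^i_j\varphi}\to\ip{w^i}\varphi$.
Expanding $\|w_j-\sum_iT^i_jw^i\|^2\ge0$ with \eqref{orth} gives
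$\sum_i\|w^i\|^2\le1$. By \eqref{orth}, $\min(U^i,U^l)\to0$ in
$L^{p+1}$ for $i\ne l$, so $(\sum U^i)^{p-1}-\sum(U^i)^{p-1}\to0$ in
$L^{n/2}$. Rellich's theorem and $U^{p-1}\in L^{n/2}$ now give
$$
\int_M\Big(\sum_iU^i\Big)^{p-1}w_j^2\to
\int_Mu_*^{p-1}(w^0)^2+\sum_{i\ge1}\int_{\R^n}U^{p-1}(w^i)^2 .
$$
Adding the spectral inequalities for $w^0,\dots,w^k$ yields a
contradiction.
\end{proof}

\subsection{The gradient inequality}

\begin{proposition}\label{gradient}
Assume \textup{(T)}. Let $u_j\ge0$ be bounded in $H^1(M)$, with
$I'(u_j)\to0$ and $I(u_j)\to I_\infty$. There are $C,\gamma>0$ such
that, along a subsequence,
$$
I(u_j)-I_\infty\le C\|I'(u_j)\|^{1+\gamma}.
$$
\end{proposition}

\begin{proof}
Apply Proposition~\ref{struwe}, and then (T) to each of the $k$
rescalings. We take $j$ large and write $u=u_j$.

Choose $\varphi_\alpha\in C_c^\infty(\R^n)$ close to $Z_\alpha$ in
$\dot H^1$. Then the matrix $(\ip{Z_\alpha}{\varphi_{\alpha'}})$ is
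invertible, and Lemma~\ref{coercive} holds with $\varphi_\alpha$ in
place of $Z_\alpha$, both for the whole sum and for each bubble alone.
Define
$$
\Pi_0w=(\ip w{\psi_\alpha})_\alpha\in\R^N,\qquad
\Pi_iw=(\ip w{T^i_j\varphi_\alpha})_\alpha\in\R^{n+2}\quad(i\ge1).
$$
By uniform continuity of $I''$, there are $\rho,c>0$ such that
\begin{equation}\label{convex}
I(v')\ge I(v)+I'(v)(v'-v)+c\|v'-v\|^2
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $v,v'$ lie within $\rho$ of $\sum U^i$, and $\Pi_i(v'-v)=0$
for all $i$;
\item[(b)] for one $i\ge1$, $v,v'$ lie within $\rho$ of $U^i$, and
$\Pi_i(v'-v)=0$.
\end{itemize}
For each $i$ we construct a continuous family of functions
$B_i=B_i(\tau_i)\ge0$, defined for $|\tau_i|\le\theta$, such that
\begin{equation}\label{pieces}
\Pi_i(B_i-U^i)=\tau_i+o(1),\qquad
\|B_i-U^i\|\le C|\tau_i|+o(1),\qquad
|LB_i-B_i^p|\le\tfrac1nB_i^p .
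\end{equation}
Here $\theta$ is small and independent of $j$, the constants are
independent of $\theta$, and $o(1)$ is uniform in $\tau_i$.

\smallskip\noindent\emph{Step 1: the bubbles.}
Fix $i\ge1$ and write $\epsilon=\epsilon^i_j$. The map
$(t,W)\mapsto(\ip{tW-U}{\varphi_\alpha})_\alpha$ from $\R\times\cW$ to
$\R^{n+2}$ is a local diffeomorphism at $(1,U)$. Let $(t,W)$ be the
preimage of $\tau_i$, and put $v=tV^i_j(W)$. By (T), $v$ has the first
two properties in \eqref{pieces}, and $I(v)\le\beta$. In particular,
$\|I'(v)\|\le C|\tau_i|+o(1)$.

By (b), $I$ is uniformly convex on
$\{v+w:\Pi_iw=0,\ \|w\|\le\rho/2\}$. It has a unique minimizer $B=B_i$
there, which depends continuously on $\tau_i$ and satisfies
$\|B-v\|\le C\|I'(v)\|$. So $B$ is an interior minimizer, it has the
first two properties in \eqref{pieces}, and
\begin{equation}\label{below}
I(B_i)\le\beta .
\end{equation}
Its Euler--Lagrange equation is
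$$
B=L^{-1}(B_+^p)+\zeta-L^{-1}(B_-^p),\qquad
\zeta=\sum_\alpha\mu_\alpha T^i_j\varphi_\alpha,\qquad
|\mu|\le C\|I'(B)\|\le C\theta+o(1).
$$
The function $\zeta$ is supported in a ball $\Omega$ of radius
$C\epsilon$ about $y^i_j$. Since $B$ is close to $U^i$ in $L^{p+1}$, we
have $\int_\Omega B_+^p\ge c\epsilon^a$. With the lower bound for the
Green function, we find that on $\Omega$
$$
L^{-1}(B_+^p)\ge c\epsilon^{-a},\qquad
|\zeta|\le C|\mu|\epsilon^{-a},\qquad
|L\zeta|\le C|\mu|\epsilon^{-ap}.
$$
For small $\theta$ it follows that $L^{-1}(B_+^p)+\zeta\ge0$ on $M$.
Hence $B_-\le L^{-1}(B_-^p)$, and
$\|B_-\|_{p+1}\le C\|B_-\|_{p+1}^p$. This norm is small because
$B_-\le|B-U^i|$, so $B_-=0$. Therefore $B\ge\frac c2\epsilon^{-a}$ on
$\Omega$, and $|LB-B^p|=|L\zeta|\le C|\mu|B^p$ on $M$. This proves
\eqref{pieces}.

\smallskip\noindent\emph{Step 2: the weak limit.}
If $u_*=0$, put $B_0=0$. Otherwise consider the system
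\begin{equation}\label{background}
LB_0-B_0^p=\sum_\alpha\mu_\alpha L\psi_\alpha,\qquad
\Pi_0(B_0-u_*)=\tau_0
\end{equation}
for $(B_0,\mu)\in C^{2,1/2}(M)\times\R^N$. Its linearization at
$(u_*,0)$ has Fredholm index zero. It is injective because $I''(u_*)$ is
positive on $\ker\Pi_0$. The analytic implicit function theorem gives a
solution $B_0(\tau_0)$, analytic in $\tau_0$, with $B_0(0)=u_*$. For
small $\theta$ it lies between two positive constants and satisfies
\eqref{pieces}.

\smallskip\noindent\emph{Step 3: comparison with $u$.}
For $l\ne i$, the components of $\Pi_iB_l$ have the form
$\int(T^i_j\varphi)LB_l$. Since
$|LB_l|\le C(U^l)^p+C|B_l-U^l|^p$, they are $O(|\tau_l|^p)+o(1)$ by
\eqref{orth}. Also $\Pi_i(u-U^i)=o(1)$. Writing $\tau=(\tau_i)_i$, we
obtain
$$
\Pi_i\Big(\sum_lB_l(\tau_l)-u\Big)=\tau_i+O(|\tau|^p)+o(1).
$$
As $p>1$ and $\theta$ is small, Brouwer's theorem gives $\tau$ with
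$|\tau|\le\theta$ at which all the left sides vanish. The same formula
shows that $\tau\to0$ as $j\to\infty$. Thus $w=u-\sum B_l$ tends to
zero, and $\Pi_iw=0$ for all $i$.

Apply (a) with $v=u$ and $v'=\sum B_l$. By Young's inequality,
Lemma~\ref{subadd} and \eqref{below},
\begin{equation}\label{compare}
I(u)-I_\infty\le I(B_0)-I(u_*)+C\|I'(u)\|^2-c\sigma,\qquad
\sigma=\|w\|^2+\sum_{i\ge1}\int_M(B_0^pB_i+B_0B_i^p).
\end{equation}
If $u_*=0$, the proof is complete with $\gamma=1$.

\smallskip\noindent\emph{Step 4: the case $u_*>0$.}
The function $f(\tau_0)=I(B_0(\tau_0))$ is analytic. By
\L ojasiewicz's inequality \cite{Loj63},
$|f-f(0)|\le C|\nabla f|^{1+\gamma}$ near $0$ for some
$\gamma\in(0,1]$. Since $\sigma\to0$, the term $-c\sigma$ in
\eqref{compare} absorbs $C\sigma^{1+\gamma}$. It therefore suffices to
prove
\begin{equation}\label{reduced}
|\nabla f(\tau_0)|\le C(\|I'(u)\|+\sigma).
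\end{equation}
Let $B'$ be a partial derivative of $B_0(\tau_0)$, and put
$z=u-B_0=w+\sum_{i\ge1}B_i$. The corresponding derivative of $f$ is
$$
I'(B_0)B'=I'(u)B'-I''(B_0)(B',z)+\int_M(u^p-B_0^p-pB_0^{p-1}z)B' .
$$
Differentiating \eqref{background} and using $\Pi_0w=0$ gives
$I''(B_0)(B',w)=0$. Since $B'$ is bounded in $C^2$, we have
$|I''(B_0)(B',B_i)|\le C\int B_i\le C\sigma$. The last integrand is at
most $C\omega(|z|)$ in absolute value, where $\omega(t)=t^2(1+t)^{p-2}$.
This function is increasing and doubling, so
$$
\omega(|z|)\le C\omega(|w|)+C\sum_{i\ge1}\omega(B_i)
\le C(w^2+|w|^{p+1})+C\sum_{i\ge1}(B_i+B_i^p).
$$
The integral of the right side is at most $C\sigma$, which proves
\eqref{reduced}.
\end{proof}

\subsection{Finite length}

\begin{proof}[Proof of Proposition \ref{criterion}]
Put $e=r-r_\infty$ and $v=r_\infty^{a/2}u$. Then
$I(v(t))-\lim I(v)=\frac12r_\infty^ae(t)$, and
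$\|I'(v)\|\le C(\sqrt D+e)$ by \eqref{basic}. We claim that, for some
$\gamma>0$,
$$
e\le D^{(1+\gamma)/2}\qquad\text{for all large }t .
$$
Otherwise there are times $t_j\ge j$ at which
$\sqrt D<e^{j/(j+1)}$. At these times $0<e\to0$ and
$\|I'(v)\|\le Ce^{j/(j+1)}$. Proposition~\ref{gradient} gives a fixed
$\gamma'>0$ with $e\le Ce^{(1+\gamma')j/(j+1)}$ along a subsequence,
which is impossible.

If $e$ vanishes at some time, the trajectory is stationary afterwards.
If not, the claim and $e'=-2D$ give
$-(e^{\gamma/(1+\gamma)})'\ge c\sqrt D$ for large $t$. In both cases
$\|\partial_t(u^{(p+1)/2})\|_2=\frac{p+1}2\sqrt D$ is integrable in
time. So $u^{(p+1)/2}$ converges in $L^2$, $u$ converges in $L^{p+1}$,
and Lemma~\ref{smoothing} applies.
\end{proof}

\section{Convergence for \texorpdfstring{$\Psi\le R_g$}{potentials below
the scalar curvature}}\label{sec-test}

The convergence assertion of Theorem~\ref{main} follows from
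Proposition~\ref{criterion} and the next statement.

\begin{proposition}\label{test}
If $n\ge3$ and $\Psi\le R_g$, then \textup{(T)} holds.
\end{proposition}

Since $E_\Psi\le E_{R_g}$, we may assume that $\Psi=R_g$. For any metric
$g$ write $L_g=-c_n\Delta_g+R_g$ and
$$
\cA_g(v)=\int(c_n|\nabla v|_g^2+R_gv^2)\,dv_g .
$$
If $(M,g)$ is conformally round, let $V_j(W)$ be the conformal pullback
of $W_{\epsilon_j}$ by the stereographic chart tangent to the given
normal coordinates at $y_j$. Its energy is exactly $Y$. From now on we
assume that $(M,g)$ is not conformally round.

\subsection{Choice of coordinates}

Put $d=\lfloor a\rfloor$, so that $2d+2-2a\ge1$. For a vector field $X$
on $\R^n$ let
$$
(\cK X)_{il}=\partial_iX_l+\partial_lX_i-\tfrac2n(\diver X)\delta_{il}.
$$
Fix an inner product on matrix-valued polynomials for which different
degrees are orthogonal.

In the normal coordinates at $y_j$, write $g=(\det g)^{1/n}e^h$, with
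$h=O(|x|^2)$ symmetric and trace-free. Let $H=\sum_{k=2}^dH_k$ be the
Taylor polynomial of $h$ of degree $d$, split into homogeneous parts. If
$X$ is a homogeneous polynomial field of degree $k+1$, the substitution
$x\mapsto x+X(x)$ changes $h$ by $\cK X+O(|x|^{k+1})$. By such
substitutions for $k=2,\dots,d$ in turn, with $X$ depending linearly on
$H_k$, we arrange that
\begin{equation}\label{normalform}
H\perp\cK P\qquad\text{for every polynomial vector field }P .
\end{equation}

Along a subsequence these charts converge smoothly. Pull back by
smoothly convergent diffeomorphisms of $M$ that identify them with the
limit chart. Then make smoothly convergent conformal changes that remove
the factor $(\det g)^{1/n}$ near the center. We now have a fixed chart
about a point $0\in M$, and metrics $g_j\to g_\infty$ on $M$, with
$g_j=e^{h_j}$ in the chart and with $g_\infty$ conformal to the original
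metric. The new charts are tangent to the old ones, and the conformal
factors equal one at the center. Hence $T_jW$ becomes
$\chi_\delta W_{\epsilon_j}+o(1)$. By conformal invariance it suffices
to construct the test functions for $g_j$.

We drop the index $j$. The radius $\delta$ is small and fixed,
$o(\cdot)$ refers to $j\to\infty$, and $c,C$ do not depend on $\delta$.
All estimates are uniform in $W\in\cW$. The energy gained from $H$ will
be a multiple of
$$
\cE=\epsilon^{2a}\sum_{k=2}^d|H_k|^2\int_\epsilon^1R^{2k-2a-1}\,dR .
$$
Note that $\cE\to0$. Since $k\le a$, the integrals diverge as
$\epsilon\to0$. With $\rho=1/\log(1/\epsilon)$ we have
\begin{equation}\label{tails}
\epsilon^{2a}|H|^2=o(1)\,\cE,\qquad
\epsilon^{2a}\sum_k|H_k|^2\int_\rho^1R^{2k-2a-1}\,dR=o(1)\,\cE .
\end{equation}

\begin{lemma}\label{poly}
For every smooth vector field $X$ on $\R^n$ and every $R>0$,
$$
\sum_k|H_k|^2R^{2k+n}\le C\int_{\B_R}|H-\cK X|^2 .
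$$
\end{lemma}

\begin{proof}
Dilations preserve \eqref{normalform}, so we may take $R=1$. We use
averaged Taylor polynomials, in the spirit of \cite{DS80}. Choose
$\phi\in C_c^\infty(\B_1)$ with integral one and with vanishing moments
of orders $1,\dots,d$. Let $Jf$ be the Taylor polynomial of degree $d$
of $\phi*f$ at $0$. Then $J$ is bounded on $L^2(\B_1)$ and $JH=H$.
Moreover $J\cK X=\cK P$, where $P$ is the Taylor polynomial of degree
$d+1$ of $\phi*X$. By \eqref{normalform},
$|H|\le|H-\cK P|=|J(H-\cK X)|$.
\end{proof}

\subsection{The correction of the bubble}

For a smooth symmetric trace-free field $S$ of compact support in
$\R^n$, and for $w\in\dot H^1$, put
$$
\cS(S,w)=\cA_{e^S}(W_\epsilon+w)-Y\|W_\epsilon+w\|_{p+1}^2 .
$$

\begin{lemma}\label{inner}
Let $S=\chi_\delta h$. For large $j$ there is $w\in\dot H^1$, supported
in $\B_\delta$ and depending continuously on $W$, such that
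$$
\|w\|^2\le C\cE,\qquad \cS(S,w)\le-c\cE+C\delta\epsilon^{2a}.
$$
\end{lemma}

\begin{proof}
\emph{Expansion.} Let $\varrho=\epsilon+|x|$. Then
$W_\epsilon\asymp\epsilon^a\varrho^{-2a}$ and
$|\partial W_\epsilon|\le CW_\epsilon/\varrho$. Define
$$
N(S,w)^2=\int_{\R^n}\Big(W_\epsilon^2\big(|\partial S|^2
+\varrho^{-2}|S|^2\big)+|\partial w|^2\Big).
$$
For smooth data, $\cS(S,w)$ is the value of
$\int R\,dv-Y\operatorname{Vol}^{(n-2)/n}$ at the metric
$(W_\epsilon+w)^{4/(n-2)}e^S$ on $S^n=\R^n\cup\{\infty\}$. The round
metric $g_W=W_\epsilon^{4/(n-2)}|dx|^2$, of scalar curvature one, is a
critical point of this functional, with value zero. The Taylor expansion
of $\cS$ at $(0,0)$ therefore starts with a quadratic form $Q$. We claim
that
\begin{equation}\label{taylor}
|Q|\le CN^2,\qquad |\cS-Q|\le(C\delta+o(1))N^2,
\end{equation}
where the second bound assumes $|S|+\varrho|\partial S|\le C\delta$ and
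$\|w\|\to0$.

Since $\det e^S=1$, the scalar curvature of $e^S$ is
$-\partial_i\partial_l(e^{-S})_{il}$ plus a quadratic form in
$\partial S$. After one integration by parts, the integrand of
$\cA_{e^S}(v)$ is thus a quadratic form in $(\partial v,v\,\partial S)$
whose coefficients are smooth functions of $S$. Insert $v=W_\epsilon+w$.
The terms of second order in $(S,w)$ are bounded by $C\nu^2$, and the
remainder by $C\delta\nu^2$, where
$$
\nu=W_\epsilon(|\partial S|+|S|/\varrho)+|\partial w|+|w|/\varrho .
$$
Hardy's inequality gives $\int\nu^2\le CN^2$. Since $\|\cdot\|_{p+1}^2$
is of class $C^2$ away from zero, \eqref{taylor} follows.

Put $S_0=\chi_\rho H$. Radial integration, \eqref{tails} and
$h-H=O(|x|^{d+1})$ give
\begin{equation}\label{norms}
N(S_0,0)^2\le C\cE,\qquad
N(S-S_0,0)^2\le o(1)\,\cE+C\delta\epsilon^{2a}.
\end{equation}

\emph{The gain.} The tensor $W_\epsilon^{4/(n-2)}S_0$ is trace-free on
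$(S^n,g_W)$, and its $H^1$ norm is at most $CN(S_0,0)$. York's
decomposition \cite{Yor73} reads
$$
W_\epsilon^{4/(n-2)}S_0=\Theta+\mathcal L_Xg_W
-\tfrac2n(\diver_{g_W}X)g_W ,
$$
where $\Theta$ is trace-free and divergence-free. We take the smooth
field $X$ to be $L^2$-orthogonal to the conformal Killing fields. It
then depends continuously on $W$, and ellipticity gives
$\|X\|_{H^2}\le CN(S_0,0)$. Put $w_0=\frac anW_\epsilon\diver_{g_W}X$,
so that $\|w_0\|^2\le C\cE$.

The variation of the metric in the direction $(S_0,w_0)$ is
$\Theta+\mathcal L_Xg_W$. By diffeomorphism invariance, the Lie
derivative lies in the kernel of the Hessian. The second variation
formula for trace-free, divergence-free tensors
\cite[Theorem 4.60]{Bes87} gives
$$
Q(S_0,w_0)=-\frac14\int_{S^n}\Big(|\nabla\Theta|^2
+\frac2{n(n-1)}|\Theta|^2\Big)dv_{g_W}.
$$
On $\R^n$ we have $|\Theta|_{g_W}=|S_0-\cK X|$. Kato's inequality,
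conformal invariance and Hardy's inequality yield
$$
-Q(S_0,w_0)\ge c\int_{\R^n}
\big|\partial(W_\epsilon|\Theta|_{g_W})\big|^2
\ge c\,\epsilon^{2a}\int_{\R^n}\varrho^{2-2n}|S_0-\cK X|^2 .
$$
Write $\varrho^{2-2n}=(2n-2)\int_{|x|}^\infty(\epsilon+R)^{1-2n}dR$.
Since $S_0=H$ on $\B_\rho$, Lemma~\ref{poly} and \eqref{tails} give
$$
-Q(S_0,w_0)\ge c\,\epsilon^{2a}\int_\epsilon^\rho R^{1-2n}
\int_{\B_R}|H-\cK X|^2\,dx\,dR\ge c\cE .
$$

\emph{Truncation.} As $\rho\to0$, there is a logarithmic cutoff
$0\le\phi\le1$, equal to one on $\B_{2\rho}$ and supported in
$\B_\delta$, with $\|\partial\phi\|_n\to0$. Put $w=\phi w_0$. Passing
from $w_0$ to $w$ does not change the terms of $Q$ that contain $S_0$.
The other terms are
$$
\|w\|^2-p\int W_\epsilon^{p-1}w^2
+(p-1)Y^{-n/2}\Big(\int W_\epsilon^pw\Big)^2 .
$$
We have $\|w\|\le(1+o(1))\|w_0\|$, and the $L^{p+1}$ norm of
$W_\epsilon$ outside $\B_\rho$ tends to zero. Hence
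$Q(S_0,w)\le Q(S_0,w_0)+o(1)\cE$. By \eqref{norms}, the bound
$|Q|\le CN^2$ and Young's inequality,
$Q(S,w)\le-c\cE+C\delta\epsilon^{2a}$. For small $\delta$, the second
bound in \eqref{taylor} completes the proof.
\end{proof}

\subsection{Gluing and the mass}

Let $G$ be a positive smooth function on $M\setminus\{0\}$, to be
chosen, and let $\kappa=\lim_{|x|\to\infty}|x|^{2a}W(x)$. On $\cW$ this
number stays between two positive constants. Define
$$
\Gamma=\chi_{4\delta}|x|^{-2a}+(1-\chi_{4\delta})G,\qquad
v=\chi_{2\delta}W_\epsilon+(1-\chi_{2\delta})\kappa\epsilon^a\Gamma,
\qquad V=v+w .
$$
Then $V$ is continuous in $W$, and $V-\chi_\delta W_\epsilon\to0$ in
$H^1$. Also $\epsilon^{-a}v-\kappa\Gamma\to0$ smoothly on
$M\setminus\B_\delta$. Let $g'$ be the metric equal to
$e^{(1-\chi_\delta)h}$ in the chart and to $g$ elsewhere, and let
$g'_\infty$ be its limit. Put
$$
\cM(\delta)=\int_{M\setminus\B_\delta}\Gamma\,L_{g'_\infty}\Gamma\,
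dv_{g_\infty}.
$$
A quantity of this type appears in the variational description of the
mass by Hermann and Humbert \cite{HH16}.

\begin{lemma}\label{glue}
For large $j$,
$$
\cA_g(V)-Y\|V\|_{p+1}^2\le-c\cE
+\epsilon^{2a}\big(C\delta+\kappa^2\cM(\delta)+o(1)\big).
$$
\end{lemma}

\begin{proof}
Consider the expression
$$
\cA_g(V)+\cA_{|dx|^2}(W_\epsilon)-\cA_{e^S}(W_\epsilon+w)-\cA_{g'}(v),
$$
in which the two middle integrals are over $\R^n$. The integrands cancel
in pairs on $\B_\delta$ and outside $\B_{2\delta}$. On the annulus in
between, all four functions equal $W_\epsilon$, and the metrics are the
exponentials of $h$, $0$, $\chi_\delta h$ and $(1-\chi_\delta)h$. The
terms of orders zero and one in $h$ therefore cancel. By \eqref{tails},
the expression is at most
$$
C\epsilon^{2a}\delta^{-2a}(|H|^2+\delta^{2d+2})
\le o(1)\,\cE+C\delta\epsilon^{2a}.
$$
On $\B_\delta$ we have $vL_{g'}v=W_\epsilon^{p+1}$. The integrals of
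$W_\epsilon^{p+1}$ and $v^{p+1}$ outside $\B_\delta$ are of order
$\epsilon^n=o(\epsilon^{2a})$. Hence
$$
\cA_{g'}(v)-\cA_{|dx|^2}(W_\epsilon)
=\int_{M\setminus\B_\delta}vL_{g'}v+o(\epsilon^{2a})
=\epsilon^{2a}\big(\kappa^2\cM(\delta)+o(1)\big),
$$
and $\|V\|_{p+1}^2=\|W_\epsilon+w\|_{p+1}^2+o(\epsilon^{2a})$. Now apply
Lemma~\ref{inner}.
\end{proof}

We use the positive mass theorem in the following form. Let $\hat g$ be
a smooth complete scalar-flat metric with one end, on which
$\partial^k(\hat g_{il}-\delta_{il})=O(|z|^{-\sigma-k})$ for $k\le2$ and
some $\sigma>a$. Then the limit
$$
\mathfrak m=\lim_{R\to\infty}\int_{|z|=R}
(\partial_i\hat g_{il}-\partial_l\hat g_{ii})\frac{z_l}{|z|}
$$
exists, and it is positive unless $\hat g$ is isometric to Euclidean
space. The theorem goes back to Schoen and Yau \cite{SY79}. The form
stated here, for all $n\ge3$, is \cite[Theorem 1.1]{KWW26} with empty
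singular set; that proof builds on \cite{BW26}.

\begin{proof}[Proof of Proposition \ref{test}]
Let $G$ be the Green function of $L_{g_\infty}$ with pole $0$,
normalized by $|x|^{2a}G\to1$. It suffices to find $\delta$ for which
the right side in Lemma~\ref{glue} is negative for large $j$. If
$H_\infty\ne0$, then $\cE/\epsilon^{2a}\to\infty$, and any small
$\delta$ will do.

Suppose that $H_\infty=0$, so that $h_\infty=O(|x|^{d+1})$. Put
$\sigma=a+\frac14<\min(d+1,n-2)$. Off the pole,
$L_{g_\infty}|x|^{-2a}=O(|x|^{\sigma-n})$, with the corresponding bound
on its gradient. Integration against the Green kernel and rescaled
Schauder estimates give
$$
\partial^k(G-|x|^{-2a})=O(|x|^{\sigma-2a-k})\qquad(k\le2).
$$
In the coordinates $z=x/|x|^2$, the metric $\hat g=G^{4/(n-2)}g_\infty$
thus satisfies the hypotheses of the positive mass theorem. It is not
Euclidean, since $M$ is not conformally round. So $\mathfrak m>0$.

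Now $\cM(\delta)$ is the total scalar curvature of
$\tilde g=\Gamma^{4/(n-2)}g'_\infty$. This metric equals $\hat g$ inside
the sphere $|z|=1/(8\delta)$ and is Euclidean outside $|z|=1/\delta$.
Between these spheres it obeys the same decay bounds as $\hat g$,
uniformly in $\delta$, so
$$
R_{\tilde g}\,dv_{\tilde g}=\big(\partial_l(\partial_i\tilde g_{il}
-\partial_l\tilde g_{ii})+O(|z|^{-2\sigma-2})\big)\,dz .
$$
Since $2\sigma+2>n$, the divergence theorem gives
$\cM(\delta)\to-\mathfrak m$ as $\delta\to0$. Again any small $\delta$
will do.
\end{proof}

\section{Dimension three}\label{sec-three}

\begin{proof}[Proof of Theorem \ref{three}]
The case $\Psi\le R_g$ is covered by Propositions~\ref{criterion}
and~\ref{test}. Suppose that $A_\Psi>0$. We verify (T) with the
functions $V$ above. Lemma~\ref{glue} holds in every conformal class,
and here $H=0$ and $w=0$.

Transport $q=R_g-\Psi$ through the changes of metric, dividing it by the
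factor that multiplies the metric. The numerator of the energy is then
$\cA_g(V)-\int qV^2$. Since $\int_{\B_\delta}V^2\le C\delta\epsilon$,
Lemma~\ref{glue} holds for this numerator, with
$L_{g'_\infty}-q_\infty$ in the definition of $\cM$.

Let $G$ be the normalized Green function of $L_{g_\infty}-q_\infty$. The
charts are normal, so $h_\infty=O(|x|^2)$ and the conformal factor is
$1+O(|x|^2)$. Hence $G=|x|^{-1}+A+\zeta$, with $A=32\pi A_\Psi(0)>0$ and
$\zeta\to0$ at the pole. As $(L_{g_\infty}-q_\infty)\zeta=O(|x|^{-1})$,
with gradient $O(|x|^{-2})$, rescaled Schauder estimates give
$\partial^k\zeta=o(|x|^{-k})$ for $k\le2$. So, as $\delta\to0$,
$$
(L_{g'_\infty}-q_\infty)\Gamma=8A\,\Delta\chi_{4\delta}+o(\delta^{-2})
\qquad\text{on }\B_{8\delta}\setminus\B_\delta,
$$
and the left side vanishes outside $\B_{8\delta}$. Therefore
$\cM(\delta)\to8A\int|x|^{-1}\Delta\chi=-32\pi A<0$. This proves (T).
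\end{proof}

\section{Concentration at a given point}\label{sec-conc}

Let $n\ge4$ and $\Psi(y)>R_g(y)$. For a smooth $\phi>0$, replace
$(g,\,R_g-\Psi,\,u)$ by
$(\phi^{p-1}g,\,\phi^{1-p}(R_g-\Psi),\,u/\phi)$. This preserves the
flow, the energy and the measure $u^{p+1}dv_g$. By choosing the Hessian
of $\phi$ at $y$, we may assume that
$$
\operatorname{Ric}_g(y)=0,\qquad\text{and hence}\qquad\Psi(y)>0 .
$$
For $d_g(z,y)\le\delta$, let $b=b_{\epsilon,z}=\chi_\delta U_\epsilon$
in normal coordinates at $z$. Write $\dot b=\epsilon\partial_\epsilon b$,
so that $|\dot b|\le ab$. Put
$$
\Phi(\epsilon)=\int_{\B_\delta}U_\epsilon^2\,dx
=\epsilon^2\int_{\B_{\delta/\epsilon}}U^2\,dx .
$$
As $\epsilon\to0$ we have $\Phi\to0$ and $\Phi\ge c\epsilon^2$. Because
$n\ge4$, we also have $\epsilon^{2a}=o(\Phi)$, and therefore
$\epsilon\Phi'=2\Phi+O(\epsilon^{2a})=(2+o(1))\Phi$.

\begin{lemma}\label{bubble}
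If $\delta$ is small and fixed, then as $\epsilon\to0$, uniformly in $z$,
$$
I'(b)\dot b\asymp\Phi,\qquad I(b)-\beta\asymp\Phi,\qquad
I'(b)b=O(\Phi),\qquad\|I'(b)\|+\|I''(b)\dot b\|=o(\sqrt\Phi).
$$
\end{lemma}

\begin{proof}
Let $f=Lb-b^p$, and let $J$ be the volume density in normal coordinates
at $z$. On $\B_\delta$,
$$
f=\Psi U_\epsilon-c_n(\partial_{|x|}\log J)\,\partial_{|x|}U_\epsilon .
$$
Since $\operatorname{Ric}_g(z)=O(\delta)$, we have
$\partial_{|x|}\log J=O(\delta|x|)$. Also
$|x||\partial U_\epsilon|\le2aU_\epsilon$. Thus
$fJ=(\Psi(y)+O(\delta))U_\epsilon$ on $\B_\delta$. On the cutoff
annulus, $f$ and $b$ are of order $\epsilon^a$. Hence
$$
I'(b)\dot b=\tfrac12\Psi(y)\epsilon\Phi'+O(\delta)\Phi+o(\Phi)
\asymp\Phi\asymp\epsilon\Phi' .
$$
The left side is $\epsilon\partial_\epsilon I(b)$, and $I(b)\to\beta$.
Integration in $\epsilon$ gives the second estimate.

Next, $|f|+|\epsilon\partial_\epsilon f|\le C_\delta U_\epsilon$ on
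$\B_{2\delta}$, which gives the third estimate. For every small
$\rho>0$, H\"older's inequality on $\B_\rho$ shows that
$$
\|U_\epsilon\|_{L^{2n/(n+2)}(\B_{2\delta})}
\le C\rho\sqrt\Phi+C_\rho\epsilon^a .
$$
This norm is therefore $o(\sqrt\Phi)$. The last estimate follows, since
$I'(b)=f$ and $I''(b)\dot b=\epsilon\partial_\epsilon f$.
\end{proof}

Fix a smooth embedding $F$ of $M$ in a Euclidean space, with $F(y)=0$.
For $u\ge0$ of mass one, put
$$
e=E_\Psi(u)-Y,\qquad m=\int_MFu^{p+1},\qquad
\operatorname{Var}=\int_M|F-m|^2u^{p+1}.
$$

\begin{proposition}\label{static}
There are $\theta,C>0$ with the following property. If $u\ge0$ is smooth
and has mass one, $e<\theta$, and $\int|F|^2u^{p+1}<\theta$, then
$$
0<e\le C\|Lu-E_\Psi(u)u^p\|,\qquad \operatorname{Var}\le Ce .
$$
\end{proposition}

\begin{proof}
It suffices to prove these bounds along a subsequence of any sequence
with $\limsup E_\Psi(u_j)\le Y$ and
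$u_j^{p+1}dv_g\rightharpoonup\delta_y$. Such a sequence tends to zero
weakly in $H^1$, hence strongly in $L^2$. In normal coordinates at $y$,
put $\varphi_j=\chi_{\rho_j}u_j$, where $\rho_j\to0$ so slowly that
$\|u_j\|_2=o(\rho_j)$ and $\|\varphi_j\|_{p+1}\to1$. The sharp Euclidean
Sobolev inequality forces
$$
E_\Psi(u_j)\to Y,\qquad \|\varphi_j\|^2\to Y,\qquad
\|u_j-\varphi_j\|\to0 .
$$
By Lions' theorem \cite{Lio85}, a nonnegative minimizing sequence for
that inequality, normalized in this way, subconverges in $\dot H^1$ to
$Y^{-a/2}U$ after translations and dilations. Dropping $j$, we obtain
$$
v:=E_\Psi(u)^{a/2}u=b_{\epsilon,z}+w,\qquad
\epsilon\to0,\quad z\to y,\quad\|w\|\to0 .
$$
Note that $I'(v)=E_\Psi(u)^{a/2}(Lu-E_\Psi(u)u^p)$, $I'(v)v=0$ and
$I(v)=E_\Psi(u)^{n/2}/n$.

Replace $(\epsilon,z)$ by a minimizer of $\|v-b_{\epsilon',z'}\|$ over
$\epsilon/2\le\epsilon'\le2\epsilon$ and $d_g(z',z)\le\epsilon$. The
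minimum tends to zero, so it is attained in the interior. Thus $w$ is
orthogonal to $\dot b$ and to $\epsilon\partial_zb$. Up to sign and
$o(1)$, these are the functions $T_jZ_1,\dots,T_jZ_{n+1}$ for the
rescaling given by $(\epsilon,z)$. For the remaining mode $b=T_jZ_0$,
expand
$$
0=I'(v)v=I'(b)b+(p+1)I'(b)w-(p-1)\ip bw+O(\|w\|^2).
$$
This gives $\ip bw=O(\Phi)+o(\|w\|)$. By Lemma~\ref{coercive},
$I''(b)(w,w)\ge c\|w\|^2-C\Phi^2$. Taylor expansion at $b$ and
Lemma~\ref{bubble} now give
$$
I(v)-\beta\asymp\Phi+\|w\|^2,\qquad
I'(v)w\ge c\|w\|^2-o(\Phi),\qquad
I'(v)\dot b\ge c\Phi-C\|w\|^2 .
$$
For the last bound we used $|\dot b|\le ab$ and the elementary
inequality
$$
|v^p-b^p-pb^{p-1}w|\,b\le C(b^{p-1}w^2+|w|^{p+1}).
$$
The first bound shows that $e\asymp\Phi+\|w\|^2>0$. Adding a large
multiple of the second to the third gives
$\Phi+\|w\|^2\le C\|I'(v)\|$. Finally,
\[
\operatorname{Var}\le\int_M|F-F(z)|^2u^{p+1}
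\le C(\epsilon^2+\|w\|^{p+1})\le Ce .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
It remains to prove the concentration assertion, which also shows that
$\Psi\le R_g$ is necessary for convergence.

Choose a linear map $\pi$ onto $\R^n$ such that $\pi F$ is a chart on a
neighborhood $\mathcal O$ of $y$. Let $K\subset\mathcal O$ be a small
closed ball about $y$ in this chart, with $|F|^2<\theta/4$ on $K$. For
$z\in K$ and $\sigma>0$, consider the trajectory starting at
$$
u_0=\frac{b_{\sigma,z}+\sigma}{\|b_{\sigma,z}+\sigma\|_{p+1}} .
$$
As $\sigma\to0$ we have $e(0)\to0$, $\operatorname{Var}(0)\to0$ and
$m(0)\to F(z)$, uniformly in $z$. For small $\sigma$,
Proposition~\ref{static} therefore applies at $t=0$, and $0<e(0)<\eta$.

The energy decreases, so the proposition applies as long as
$\int|F|^2u^{p+1}<\theta$. During this time $e\le C\sqrt D$ and $e'=-2D$
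by \eqref{basic}. Since $m'=(p+1)\int(F-m)u^pu_t$, we get
\begin{equation}\label{speed}
|m'|\le C\sqrt{\operatorname{Var}}\,\sqrt D\le C\sqrt e\,\sqrt D
\le C\frac D{\sqrt e}=-C(\sqrt e\,)' .
\end{equation}
Consequently, for small $\sigma$,
$$
\int_M|F|^2u^{p+1}=|m|^2+\operatorname{Var}
\le\big(|m(0)|+C\sqrt{e(0)}\big)^2+Ce(0)<\theta/2 .
$$
The proposition thus applies for all time.

Now $e'\le-ce^2$, so $e(t)\le C/t$ and $r(t)\to Y$. By \eqref{speed},
$m(t)$ converges to a limit $m_\infty(z)$, uniformly in $z\in K$.
Solutions depend continuously on their data on bounded time intervals,
so $m_\infty$ is continuous. Since $\operatorname{Var}\to0$ and $F$ is
an embedding, $m_\infty(z)=F(y_z)$ for a point $y_z\in M$, and
$u(t)^{p+1}dv_g\rightharpoonup\delta_{y_z}$. In particular,
$\|u(t)\|_\infty\to\infty$.

By \eqref{speed} again, $\sup_K|m_\infty-F|\to0$ as $\sigma\to0$. For
small $\sigma$, every $y_z$ therefore lies in $\mathcal O$, and
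$\pi F(z)\mapsto\pi F(z)-\pi m_\infty(z)$ maps the ball $\pi F(K)$
continuously into itself. By Brouwer's theorem this map has a fixed
point. There $\pi F(y_z)=0$, that is, $y_z=y$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BC88} A. Bahri and J.-M. Coron, On a nonlinear elliptic
equation involving the critical Sobolev exponent: the effect of the
topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988),
253--294.

\bibitem{Bes87} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BE91} G. Bianchi and H. Egnell, A note on the Sobolev
inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{BF21} M. Bonforte and A. Figalli, Sharp extinction rates for
fast diffusion equations on generic bounded domains, arXiv:1902.03189.

\bibitem{BV15} M. Bonforte and J. L. V\'azquez, A priori estimates for
fractional nonlinear degenerate diffusion equations on bounded domains,
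\emph{Arch. Ration. Mech. Anal.} 218 (2015), 317--362.

\bibitem{Bre05} S. Brendle, Convergence of the Yamabe flow for arbitrary
initial energy, \emph{J. Differential Geom.} 69 (2005), 217--278.

\bibitem{Bre07} S. Brendle, Convergence of the Yamabe flow in dimension
6 and higher, \emph{Invent. Math.} 170 (2007), 541--576.

\bibitem{BW26} S. Brendle and Y. Wang, A dimension descent scheme for
the positive mass theorem in arbitrary dimension, arXiv:2604.08473.

\bibitem{CM26} H. Chen and L. Ma, A sharp convergence criterion for a
Yamabe-type flow, arXiv:2611.36833.

\bibitem{DHR04} O. Druet, E. Hebey and F. Robert, \emph{Blow-up Theory
for Elliptic PDEs in Riemannian Geometry}, Princeton University Press,
2004.

\bibitem{DS80} T. Dupont and R. Scott, Polynomial approximation of
functions in Sobolev spaces, \emph{Math. Comp.} 34 (1980), 441--463.

\bibitem{HH16} A. Hermann and E. Humbert, About the mass of certain
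second order elliptic operators, arXiv:1401.1614.

\bibitem{JXZ26} T. Jin, J. Xiong and N. Zhou, \L ojasiewicz--Simon
inequalities near bubbling configurations for the Yamabe functional on
bounded domains, arXiv:2608.30173.

\bibitem{KWW26} M. Khuri, J. Wang and J. Wang, Riemannian positive mass
theorem in all dimensions in the presence of low-codimension
singularities, arXiv:2606.23529.

\bibitem{KM24} S. Kim and M. Musso, Infinite-time blowing-up solutions
to small perturbations of the Yamabe flow, \emph{Adv. Math.} 443 (2024).

\bibitem{Lio85} P.-L. Lions, The concentration-compactness principle in
the calculus of variations. The limit case, part 1, \emph{Rev. Mat.
Iberoamericana} 1 (1985), 145--201.

\bibitem{Loj63} S. \L ojasiewicz, Une propri\'et\'e topologique des
sous-ensembles analytiques r\'eels, in \emph{Les \'Equations aux
D\'eriv\'ees Partielles}, CNRS, Paris, 1963, 87--89.

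\bibitem{Ma23} L. Ma, New Yamabe-type flow in a compact Riemannian
manifold, arXiv:2102.02398.

\bibitem{Maz17} S. Mazumdar, Struwe's decomposition for a polyharmonic
operator on a compact Riemannian manifold with or without boundary,
arXiv:1603.07953.

\bibitem{Sch84} R. Schoen, Conformal deformation of a Riemannian metric
to constant scalar curvature, \emph{J. Differential Geom.} 20 (1984),
479--495.

\bibitem{SY79} R. Schoen and S.-T. Yau, On the proof of the positive
mass conjecture in general relativity, \emph{Comm. Math. Phys.} 65
(1979), 45--76.

\bibitem{Str84} M. Struwe, A global compactness result for elliptic
boundary value problems involving limiting nonlinearities,
\emph{Math. Z.} 187 (1984), 511--517.

\bibitem{Ye94} R. Ye, Global existence and convergence of Yamabe flow,
\emph{J. Differential Geom.} 39 (1994), 35--50.

\bibitem{Yor73} J. W. York, Conformally invariant orthogonal
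decomposition of symmetric tensors on Riemannian manifolds and the
initial-value problem of general relativity, \emph{J. Math. Phys.} 14
(1973), 456--464.

\end{thebibliography}

\end{document}
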